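\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\Q{{\mathbb Q}} \def\Z{{\mathbb Z}} \def\C{{\mathbb C}}
\def\Qbar{\overline{\Q}} \def\cO{{\mathcal O}} \def\gp{{\mathfrak p}}
\DeclareMathOperator{\Gal}{Gal} \DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End} \DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel} \DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\ord}{ord} \DeclareMathOperator{\Tr}{Tr}
\def\step#1#2{\medskip\noindent{\em Step #1: #2.}\ }

\begin{document}
\title{Larsen's conjecture for quotients of $J_0(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $A$ be a non-zero abelian variety over a number field $k$, and let $G$ be a
topologically finitely generated subgroup of $G_k=\Gal(\Qbar/k)$. Larsen's
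conjecture (\cite{Lar}, see also \cite{ILs}) predicts that $A$ has infinite rank
over the fixed field of $G$. Frey and Jarden \cite{FJ} proved this for almost
all choices of generators of $G$, in the sense of Haar measure. Im and Larsen
proved it with no exceptional set in the following cases:
\begin{itemize}
\item[(a)] $G$ has one generator \cite{IL1};
\item[(b)] $A$ is the Jacobian of a split hyperelliptic curve \cite{IL2};
\item[(c)] $A$ is an elliptic curve \cite{IL3}.
\end{itemize}

Modular abelian varieties exist in arbitrarily large dimension, and they come
with Heegner points. Choi and Im \cite{CI} used these points to prove the
conjecture for elliptic curves over $\Q$ of analytic rank at most $1$. Their
argument starts from a Heegner point of infinite order over an imaginary
quadratic field, and there is none once the analytic rank exceeds~$1$. We show
that Kolyvagin's derived points can take its place. This settles the conjecture
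for every quotient of $J_0(N)$, with no condition on the dimension, the level or
the analytic rank. Finite generation is needed only in a weak form: call a
profinite group {\em small\/} if it has finitely many open subgroups of each
index, as every topologically finitely generated one does.

\begin{theorem}\label{main}
Let $L$ be a field of characteristic $0$ with small absolute Galois group, let
$N\ge1$, and let $B/L$ be a non-zero quotient of $J_0(N)_L$. Then
$$
  \dim_\Q B(L)\otimes\Q=\infty .
$$
In particular, Larsen's conjecture holds for every abelian variety $A/\Q$ with
real multiplication, that is, such that $\End_\Q(A)\otimes\Q$ contains a totally
real field of degree $\dim A$.
\end{theorem}

\begin{proof}
The second assertion follows from the first, because the simple factors of such
an $A$ are quotients of some $J_0(N)$, by Ribet \cite{Ri2} and
Khare--Wintenberger \cite{KW}.

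The endomorphisms of $J_0(N)_L$ are defined over $L\cap\Qbar$, and the absolute
Galois group of this field is a quotient of that of $L$. So we may assume that
$L=\Qbar^G$ for a small closed subgroup $G$ of $G_\Q$. Open subgroups of $G$ are
small as well, and
$$
  B(L)\otimes\C=(B(\Qbar)\otimes\C)^G .
$$
We may also assume that $B$ is simple. It is then an isogeny factor of $A_L$,
where $A/\Q$ is attached to a newform $f=\sum a_nq^n$ of weight $2$ and trivial
character. From now on $N$ is the level of $f$. In Steps 1--6 we suppose that
$f$ does not have complex multiplication, and we construct infinitely many ring
class characters that occur in $A(\Qbar)\otimes\C$ and give vectors fixed
by~$G$. The CM case is Step 7.

\step1{Kolyvagin's classes}
Let $F$ be the coefficient field of $f$ and $\cO$ its ring of integers. After an
isogeny, $\cO$ acts on $A$. Fix a polarisation of $A$, a Hecke-equivariant
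surjection $\phi:J_0(N)\to A$, and an imaginary quadratic field $K$ in which all
primes dividing $2N$ split. Write $h_K$ for its class number and $\tau$ for a
complex conjugation. Choose a prime $p\ge5$ and a prime $\gp\mid p$ of $\cO$
such that
\begin{itemize}
\item $p$ splits completely in $K$ and in $F$, so that $\cO_\gp=\Z_p$;
\item $p$ does not divide $Nh_K$, the degree of the polarisation, the number of
components of $\ker\phi$, or that of any fibre of the N\'eron model of $A$;
\item the image of $G_\Q$ on the Tate module $T=T_\gp A\cong\Z_p^2$ contains
$\SL_2(\Z_p)$;
\item $a_p\notin\gp$.
\end{itemize}
This is possible. The first condition holds for a positive density of $p$, and
the next two exclude finitely many of these \cite{Ri1}. Moreover $a_p\ne0$ for a
set of $p$ of density one \cite{Ser}. All conjugates of $a_p$ have absolute
value at most $2\sqrt p<p$, so then $a_p\notin p\cO$, and some $\gp\mid p$
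satisfies the last condition.

The centraliser of $F$ in $\End(A_{\Qbar})\otimes\Q$ commutes with an open
subgroup of $\SL_2(\Z_p)$ on $T\otimes\Q$, so it equals $F$. Hence the centre of
$\End(A_L)\otimes\Q$ is a subfield of $F$, and $A_L$ is isogenous to a power of
$B$. It is therefore enough to show that $A(L)$ has infinite rank.

Put $W_M=T/p^MT\cong A[\gp^M]$. A prime $\ell\nmid Np$ is
{\em $M$-admissible\/} if it is inert in $K$ and
$\ell+1\equiv a_\ell\equiv0\pmod{\gp^M}$. A squarefree product $n$ of such primes
is also called $M$-admissible, and $\nu(n)$ is its number of prime factors. Let
$K[n]$ be the ring class field of conductor $n$, let $x_n\in X_0(N)(K[n])$ be
the usual Heegner point, and set
$$
  y_n=\phi(x_n-\infty),\qquad \Lambda_n=A(K[n])\otimes_\cO\cO_\gp .
$$
As $\SL_2(\Z_p)$ is perfect and $K[n]/\Q$ is solvable, $A(K[n])$ has no
$\gp$-torsion. So $\Lambda_n$ is a free $\Z_p$-module. The group
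$\Gal(K[n]/K[1])$ is the product over $\ell\mid n$ of the groups
$\Gal(K[n]/K[n/\ell])\cong\Gal(K[\ell]/K[1])$, which are cyclic of order
$\ell+1$, with generators $\sigma_\ell$, say. We have
\begin{equation}\label{trace}
  \Tr_{K[n]/K[n/\ell]}\,y_n=a_\ell\,y_{n/\ell}\in p^M\Lambda_n .
\end{equation}
Since $p\nmid h_K$, there is a unique homomorphism
$\psi_\ell:\Gal(K[\ell]/K)\to\Z/p^M\Z$ with $\psi_\ell(\sigma_\ell)=1$. Define
$$
  P_n=\sum_{g\in\Gal(K[n]/K)}\Bigl(\prod_{\ell\mid n}\psi_\ell(g)\Bigr)\,gy_n
  \ \in\ \Lambda_n/p^M\Lambda_n .
$$
By \eqref{trace}, this is Kolyvagin's derived point
$\sum_s s\prod_{\ell\mid n}\bigl(\sum_{i=0}^\ell i\sigma_\ell^i\bigr)y_n$, where
$s$ runs over lifts of the elements of $\Gal(K[1]/K)$. Its Kummer image is the
restriction of a unique class $c_M(n)\in H^1(K,W_M)$, which has the same order
as~$P_n$.

For an $M$-admissible prime $\ell$, the Galois group of the completion $K_\ell$
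acts trivially on $W_M$, and
$$
  H^1(K_\ell,W_M)=H^1_{\rm f}\oplus H^1_{\rm tr}.
$$
Here $H^1_{\rm f}$ is the unramified subgroup, which is also the local Kummer
image, and $H^1_{\rm tr}$ consists of the classes that vanish over the
completion of $K[\ell]$. Both are their own orthogonal complements for the local
Tate pairing $\langle\ ,\ \rangle_\ell$. Their $\tau$-eigenspaces are free of
rank one over $\Z/p^M\Z$, eigenspaces of opposite signs are orthogonal, and
$(H^1_{\rm f})^\pm$ pairs perfectly with $(H^1_{\rm tr})^\pm$. Let
$\Sel_M(n)\subset H^1(K,W_M)$ be the group of classes that lie in $H^1_{\rm tr}$
at the primes dividing $n$ and in the Kummer image at all other places. We use
the following standard facts (\cite{Gro}, \cite[\S4]{McC}, \cite[\S1.7]{Ho1};
see \cite{Ho2,Zha} for abelian varieties).
\begin{itemize}
\item[(K1)] $\tau c_M(n)=\epsilon(-1)^{\nu(n)}c_M(n)$, where the sign $\epsilon$
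depends only on $f$.
\item[(K2)] $c_M(n)\in\Sel_M(n)$.
\item[(K3)] If $n\ell$ is $M$-admissible, then $\loc_\ell c_M(n\ell)$ and
$\loc_\ell c_M(n)$ have the same order.
\end{itemize}

The deep input is Kolyvagin's conjecture \cite{Kol}. It was proved by W.~Zhang
\cite{Zha} under hypotheses on the level, and we need the version of Sweeting
\cite[Theorem~A]{Swe}. Her theorem applies to a non-CM newform of weight $2$,
trivial character and any level $N$, whenever $p\ge5$ is prime to $N$, the primes
dividing $Np$ split in $K$, $a_p\notin\gp$, and $W_1$ is absolutely irreducible
with a non-trivial scalar in the image of $G_K$. All of this holds here, and the
conclusion is:
\begin{itemize}
\item[(K4)] $c_{M_0}(n_0)\ne0$ for some $M_0\ge1$ and some $M_0$-admissible $n_0$.
\end{itemize}
Fix such a pair and put $r=\nu(n_0)$. If an element $x$ of a $\Z/p^M\Z$-module
has order $p^j$, we call $\delta(x)=M-j$ its {\em defect}. Homomorphisms cannot
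decrease the defect.

\step2{Choosing primes}
We claim the following. {\em Let $c_1,\dots,c_t\in H^1(K,W_M)$ be eigenvectors
for $\tau$, let $e\ge0$ satisfy $t<p^{e+1}$, and let $M'\ge M$. Then there are
infinitely many $M'$-admissible primes $\ell$ such that}
\begin{equation}\label{cheb}
  \delta(\loc_\ell c_i)\le\delta(c_i)+e\qquad(1\le i\le t).
\end{equation}

Let $K'=K(W_{M'})$. The group $\Gal(K'/K)$ contains the scalar $-1$, so
$H^1(K'/K,W_M)=0$. Thus if $c_i$ has order $p^{j_i}$, it restricts to a
$G_K$-equivariant homomorphism $G_{K'}\to W_M$ of the same order. The image is
stable under $\SL_2(\Z_p)$, so it is $W_M[p^{j_i}]$. If $\epsilon_i$ is the sign
of $c_i$, then
$$
  g\longmapsto c_i\bigl((\tau g)^2\bigr)=(1+\epsilon_i\tau)\,c_i(g)
$$
is a homomorphism from $G_{K'}$ onto a cyclic group of order $p^{j_i}$. The set
of $g$ whose image has order less than $p^{j_i-e}$ has Haar measure at most
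$p^{-e-1}$. As $t<p^{e+1}$, some $g$ lies in none of these $t$ sets. Take a
finite Galois extension of $\Q$ containing $K'$ over which all the $c_i$ vanish.
By Chebotarev's theorem, infinitely many primes $\ell$ are unramified in it with
Frobenius conjugate to $\tau g$. They are $M'$-admissible, and $\loc_\ell c_i$
has the same order as $c_i((\tau g)^2)$. This proves the claim.

\step3{Adding and exchanging primes}
This step follows the method of Kolyvagin \cite{Kol} and McCallum
\cite[\S5]{McC}, but allows a controlled loss. Let $n\ell$ be $M$-admissible,
and suppose that $\ell$ satisfies \eqref{cheb} for the class $c_M(n)$. By (K3),
\begin{equation}\label{add}
  \delta(c_M(n\ell))\le\delta(\loc_\ell c_M(n\ell))\le\delta(c_M(n))+e .
\end{equation}

Now let $q$ be a prime factor of $n$. For $j\le M$, let $S_j$ be the group of
classes in $H^1(K,W_j)$ that have sign $\epsilon(-1)^{\nu(n)+1}$ and satisfy the
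local conditions of $\Sel_j(n)$ at all places other than $q$. These conditions
are self-dual. By Poitou--Tate duality, $\loc_qS_j$ is its own orthogonal
complement in the corresponding eigenspace of $H^1(K_q,W_j)$, so it has order
$p^j$. The inclusion $W_{M-1}\to W_M$ identifies $H^1(K,W_{M-1})$ with
$H^1(K,W_M)[p^{M-1}]$, and the local conditions for $W_{M-1}$ are the preimages
of those for $W_M$. Hence $S_{M-1}=S_M[p^{M-1}]$. Comparing the images at $q$,
we see that $S_M\ne S_{M-1}$. So there is a class
$$
  z(n,q)\in S_M,\qquad \delta(z(n,q))=0,
$$
which we choose independently of $\ell$.

Suppose that $\ell$ satisfies \eqref{cheb} for $z=z(n,q)$ as well. The classes
$c_M(n\ell)$ and $z$ have the same sign. At $\ell$, the first lies in
$H^1_{\rm tr}$ and the second in $H^1_{\rm f}$. By \eqref{add}, the element
$\langle c_M(n\ell),z\rangle_\ell$ of $\Z/p^M\Z$ has defect at most
$\delta(c_M(n))+2e$. The local pairings of these two classes vanish away from
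$q$ and $\ell$ by (K2), and their sum is zero. So the same bound holds for the
defect of $\langle c_M(n\ell),z\rangle_q$, and hence for that of
$\loc_qc_M(n\ell)$. Applying (K3) at $q$, we get
\begin{equation}\label{swap}
  \delta(c_M(n\ell/q))\le\delta(c_M(n))+2e .
\end{equation}

\step4{Simultaneous non-vanishing}
We claim the following. {\em For every $k\ge1$ there is a constant $C$ such
that, for every $M\ge M_0$, there are distinct $M$-admissible primes
$\ell_1,\dots,\ell_k$ with}
\begin{equation}\label{all}
  \delta(c_M(n))\le C\quad\text{for all }n\mid\ell_1\cdots\ell_k
  \text{ with }\nu(n)\ge r .
\end{equation}

First work modulo $p^{M_0}$. By Step 2 with $t=2$ and $e=0$, and by
\eqref{swap}, we can exchange the prime factors of $n_0$ one at a time for
$M$-admissible primes $q_1,\dots,q_r$, keeping the class non-zero. Then
$P_{q_1\cdots q_r}$ is not divisible by $p^{M_0}$. Since
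$\Lambda_{q_1\cdots q_r}$ is free, it follows that modulo $p^M$ we have
$\delta(c_M(q_1\cdots q_r))<M_0$.

Now work modulo $p^M$, and fix $e$ with $2^k<p^{e+1}$. For
$I\subset\{1,\dots,k\}$ write
$$
  n_I=\prod_{i\in I}\ell_i\prod_{|I|<j\le r}q_j .
$$
We choose $\ell_1,\dots,\ell_k$ in turn so that
$\delta(c_M(n_I))\le M_0+2e|I|$ for all $I$. Suppose that this has been done for
the subsets $I$ of $\{1,\dots,i-1\}$. Apply Step 2 to the classes $c_M(n_I)$ for
these $I$, together with the classes $z(n_I,q_{|I|+1})$ for those with $|I|<r$.
There are at most $2^k$ classes in all, so we obtain a new prime $\ell_i$ that
satisfies \eqref{cheb} for each of them. The bound for $I\cup\{i\}$ follows from
\eqref{swap} if $|I|<r$, and from \eqref{add} if $|I|\ge r$. Thus \eqref{all}
holds with $C=M_0+2ek$.

\step5{Characters that vanish on $G\cap G_K$}
Put $G_1=G\cap G_K$. As $G_1$ is small, its maximal abelian pro-$p$ quotient is
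topologically generated by finitely many elements, say by $d$ of them. Take
$$
  r'=\max(r,1),\qquad k=r'(d+1),
$$
and divide $\{1,\dots,k\}$ into $r'$ blocks of size $d+1$. For each $M\ge M_0$,
take primes $\ell_1,\dots,\ell_k$ as in Step 4. The restriction of
$\psi_{\ell_i}$ to $G_1$ is determined by $d$ values, and any $d+1$ vectors in
$\Z^d$ satisfy a linear relation with coprime integer coefficients. Adding one
such relation for each block, we find integers $b_i=b_i(M)$ such that
$$
  \sum_{i=1}^k b_i\,\psi_{\ell_i}\equiv0\pmod{p^M}\quad\text{on }G_1,
$$
and such that every block contains an index $i$ with $p\nmid b_i$.

Restrict $M$ to an infinite set along which each $v_i=\min(M,\ord_pb_i)$ either
is constant or tends to infinity. Let $I$ be the set of $i$ for which it is
constant, and let $\nu=|I|$. Every block contains an $i\in I$ with $v_i=0$, so
$\nu\ge r'$. Put
$$
  u=C+\ord_p(\nu!)+\sum_{i\in I}v_i+2 ,
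$$
a number that does not depend on $M$. For all large $M$ in our set, $M\ge u$ and
$v_i\ge u$ for $i\notin I$. For such $M$, let $n=\prod_{i\in I}\ell_i$ and
$$
  \psi=\sum_{i\in I}b_i\,\psi_{\ell_i}\bmod p^u\ :\quad
  \Gal(K[n]/K)\longrightarrow\Z/p^u\Z .
$$
This homomorphism vanishes on $G_1$. It is surjective, because
$\psi(\sigma_{\ell_i})=b_i$. Let $K_\psi$ be the cyclic extension of $K$ that it
cuts out.

\step6{New points over $K_\psi$}
Expand $\psi(g)^\nu$ as a polynomial of degree $\nu$ in the $\nu$ quantities
$\psi_{\ell_i}(g)$, $i\in I$. A monomial that does not involve $\psi_\ell$ is
constant on the cosets of $\Gal(K[n]/K[n/\ell])$. By \eqref{trace}, it
contributes nothing to $\sum_g\psi(g)^\nu gy_n$ modulo~$p^u$. The only monomial
left is the product of all $\nu$ quantities, so
\begin{equation}\label{key}
  \sum_{g\in\Gal(K[n]/K)}\psi(g)^\nu\,gy_n\ \equiv\
  \nu!\,\Bigl(\prod_{i\in I}b_i\Bigr)P_n\pmod{p^u\Lambda_n}.
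\end{equation}
By \eqref{all}, $P_n$ is not divisible by $p^{C+1}$. By the choice of $u$, the
right-hand side of \eqref{key} is then not divisible by $p^{u-1}$.

Let $y=\Tr_{K[n]/K_\psi}y_n$, and let $\gamma\in\Gal(K_\psi/K)$ satisfy
$\psi(\gamma)=1$. The left-hand side of \eqref{key} is
$\sum_{0\le j<p^u}j^\nu\gamma^jy$. If $\gamma y-y$ were a torsion point, it
would vanish in $\Lambda_n$, and this sum would be $s_uy$, where
$s_u=\sum_{0\le j<p^u}j^\nu$. But $s_u\equiv ps_{u-1}\pmod{p^{u-1}}$, so
$p^{u-1}\mid s_u$ by induction, a contradiction. Hence $\gamma y-y$ has infinite
order. It follows that there is a non-zero $w\in A(K_\psi)\otimes\C$ on which
$G_K$ acts by a non-trivial character $\chi$ of $p$-power order.

The vector $w$ is fixed by $G_1$. If $G\ne G_1$, take $g\in G\setminus G_1$.
Then $w+gw$ is fixed by $G$. It is non-zero, because $K_\psi/\Q$ is dihedral and
so $G_K$ acts on $gw$ by $\chi^{-1}\ne\chi$. In either case, $A(L)\otimes\C$
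contains a non-zero vector in the sum of the $\chi$- and $\chi^{-1}$-eigenspaces
of $A(\Qbar)\otimes\C$. Since $p\nmid h_K$, the character $\chi$ ramifies at
some $\ell\mid n$, and $\ell\ge p^M-1$. Letting $M$ grow, we obtain infinitely
many different pairs $\{\chi,\chi^{-1}\}$, and so infinitely many independent
vectors. This proves the theorem when $f$ does not have CM.

\step7{Forms with complex multiplication}
If $f$ has CM, then $A_{\Qbar}$ is isogenous to a power of an elliptic curve $E$
(Shimura \cite{Shi}). We apply the Hales--Jewett argument of Im and Larsen
\cite{IL2} to $E$, and then take traces. Choose a number field $H_0\subset L$
over which $B$ is defined. Choose a finite Galois extension $H/H_0$ over which
there are a model
$$
  E:\ y^2=R(x)=(x-\theta_1)(x-\theta_2)(x-\theta_3)(x-\theta_4),\qquad
  \theta_i\in H,
$$
with origin $(\theta_4,0)$, and a non-zero homomorphism $\pi:E\to B$. Put
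$G_2=G\cap G_H$. Define the colour of $z\in H^*$ to be the restriction to $G_2$
of the character of $H(\sqrt z)/H$. It lies in the finite group
$\Hom(G_2,\pm1)$.

Send a word $(i_1,\dots,i_h)\in\{1,2,3,4\}^h$ to
$t-\theta_{i_1}-\dots-\theta_{i_h}$. For $h$ large, the Hales--Jewett theorem
gives a monochromatic combinatorial line. So there is a finite set $\Sigma$ of
pairs $(a,b)\in H\times\Z_{>0}$ such that, for all but finitely many $t\in H$,
the four elements $t+a-b\theta_i$ have the same colour for some
$(a,b)\in\Sigma$. For that pair, $R((t+a)/b)$ has trivial colour.

Assign to the pairs in $\Sigma$ distinct large primes $\ell$ that split
completely in $H$. By weak approximation, choose $t$ as above so that, for every
pair, $R((t+a)/b)$ has valuation $1$ at one prime of $H$ above the assigned
$\ell$, and valuation $0$ at the others. We obtain a prime $\ell$ and an
$x\in H$ for which the character $\chi$ of $H(\sqrt{R(x)})/H$ is trivial on
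$G_2$ and ramifies at exactly one prime above $\ell$.

The group $G_H$ acts on $P=(x,\sqrt{R(x)})$ by $\chi$. Over the compositum of
all quadratic extensions of $H$, the curve $E$ has only finitely many torsion
points, as one sees by reducing modulo two primes (cf.\ the proof of
\cite[Theorem~1]{Dok}). So $P$ has infinite order if the primes $\ell$ are large
enough. As $g$ runs over $G/G_2$, the characters $\chi^g$ ramify at different
primes above $\ell$, so they are distinct. Therefore
$\sum_{g\in G/G_2}g\,\pi(P)$ is a non-zero element of $B(L)\otimes\Q$. It lies
in a sum of eigenspaces for characters of $G_H$ that ramify above~$\ell$.
Repeating the construction with larger and larger primes gives infinitely many
independent points.
\end{proof}

\begin{remark}
Dihedral extensions were used for this problem by T.~and V.~Dokchitser
\cite{DD}, who deduced the conjecture for elliptic curves over $\Q$ from either
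the Birch--Swinnerton-Dyer conjecture or the finiteness of Tate--Shafarevich
groups. Heegner points were used by Im \cite{Im} and Breuer--Im \cite{BI} for
procyclic $G$. The situation of \cite{CI} is the one where $r=0$ is possible in
(K4). That Kolyvagin's derivatives occur as coefficients in expansions such as
\eqref{key} is an idea of Darmon \cite{Dar}. The additional difficulty here is
that $G$ dictates which primes appear in the conductor of $\psi$, and these
conditions need not be of Chebotarev type. Step 4 overcomes this by making the
derived points non-zero for all sufficiently large subsets at once.
\end{remark}

\begin{remark}
We do not prove Larsen's conjecture for all abelian varieties. In particular,
the quotients of $J_1(N)$ attached to forms with non-trivial character are not
covered. On the other hand, for non-CM $f$ the proof needs very little of $G$:
it is enough that $\Hom(G\cap G_K,\Z/p\Z)$ be finite for a single choice of $K$
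and $p$ as in Step~1. The points constructed then have degree at most $2p^u$
over $\Q$, so the rank is already infinite on points of bounded degree.
\end{remark}

\begin{example}
Let $L\subset\Qbar$ be any finite intersection of real closures and $\ell$-adic
henselisations of $\Q$. The absolute Galois groups of $\mathbb R$ and $\Q_\ell$
are topologically finitely generated, and hence so is that of $L$. The Jacobian
$J_0(389)$ has five simple factors over $\Q$, of dimensions $1$, $2$, $3$, $6$
and $20$, and Theorem \ref{main} shows that each has infinite rank over~$L$. The
first has analytic rank $2$. By the Gross--Zagier formula, $\Tr_{K[1]/K}y_1$ is
then torsion for every $K$ allowed in Step 1, so for this factor $r\ge1$.
\end{example}

\end{document}
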